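\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title{Global $\kappa$--entropy solutions to compressible Navier--Stokes systems
with degenerate viscosities:\\ existence up to the Stokes relation and for all $\kappa$ at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We construct global weak solutions, for large data with vacuum, to the
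barotropic Navier--Stokes equations on the three-dimensional torus with viscosities linked by the
Bresch--Desjardins relation. No drag, capillarity or singular pressure is needed. The usual
coercivity assumption $2\mu+3\lambda\ge\nu\mu$ is relaxed to the physical condition
$2\mu+3\lambda\ge0$. For $\mu=\vr^\alpha$ and $p=\vr^\gamma$ the result holds whenever
$\gamma\ge1$ and $2/3\le\alpha\le2\gamma$. It thus includes the endpoint $\alpha=2/3$, where the bulk
viscosity vanishes identically. Moreover, one and the same solution satisfies the $\kappa$--entropy
inequality for every $\kappa\in[0,1]$, hence both the energy inequality and the BD entropy inequality.
The approximate solutions alternate the classical Navier--Stokes flow with a heat flow in
suitable unknowns. The missing bound on $\Div u$ is replaced by a weighted inequality on the
sublevel sets of $|u|$.

\medskip
\noindent{\bf Keywords.} Compressible Navier--Stokes, Degenerate viscosity, Stokes relation,
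BD entropy, $\kappa$--entropy.

\section{Introduction}

When the viscosities of a barotropic fluid obey $\lambda(\vr)=2(\vr\mu'(\vr)-\mu(\vr))$, the energy is
accompanied by a second Lyapunov functional, found by {\sc D.~Bresch} and {\sc B.~Desjardins}
\cite{BD04}. This BD entropy is the energy of the velocity $u+2\nabla\varphi(\vr)$, where
$\varphi'(s)=\mu'(s)/s$. {\sc A.~Mellet} and {\sc A.~Vasseur} \cite{MV} used it to prove
stability of weak solutions. The difficulty was then to approximate the system without destroying this
structure. {\sc D.~Bresch}, {\sc B.~Desjardins} and {\sc E.~Zatorska} \cite{BDZ} observed that it
suffices to preserve one convex combination of the two functionals, the $\kappa$--entropy. For
fixed $\kappa\in(0,1)$ they obtained global solutions with nonlinear $\mu$, in the presence of a singular
pressure or of a drag force.

For $\mu(\vr)=\vr$ the additional terms were removed by {\sc A.~Vasseur} and {\sc C.~Yu}
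\cite{VY} and by {\sc J.~Li} and {\sc Z.~Xin} \cite{LX}; see also {\sc I.~Lacroix-Violet} and
{\sc A.~Vasseur} \cite{LV}, and \cite{CCH} for the isothermal pressure. The result closest to ours
is due to {\sc D.~Bresch}, {\sc A.~Vasseur} and {\sc C.~Yu} \cite{BVY}. It gives weak solutions on
$\mathbb T^3$ for $p=a\vr^\gamma$, $\gamma>1$, when $\mu$ is of class $C^2$ and
\begin{equation}\label{bvy}
\tfrac23<\alpha_1\le\frac{\vr\mu'(\vr)}{\mu(\vr)}\le\alpha_2<4,\qquad |\vr\mu''(\vr)|\le C\mu'(\vr).
\end{equation}
For $\mu=\vr^\alpha$, an appendix by {\sc T.~Alazard} and {\sc D.~Bresch} \cite{AB} extends
this to $2/3<\alpha<\infty$. More recent large-data results concern symmetric flows
\cite{CZZ,HMZ} or capillary fluids \cite{JP}.

These works leave two questions aside. The first is the equality case in the physical restriction
$2\mu+3\lambda\ge0$. Under the BD relation, the Stokes relation $2\mu+3\lambda=0$ holds exactly when
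$\mu=c\vr^{2/3}$. This is the law that kinetic theory gives for isentropic flows of a monatomic gas
of Maxwellian molecules: the bulk viscosity vanishes and $\mu$ is proportional to the temperature
\cite{CC}, hence to $\vr^{2/3}$. In this case neither dissipation contains $\Div u$, and the
bound $\sqrt\mu\,\nabla u\in L^2$, on which the above existence proofs for weak solutions rest, is lost.
The second question concerns the two Lyapunov functionals themselves. The schemes of \cite{BDZ,BVY}
depend on $\kappa$, and it is pointed out in \cite{BDZ} that a $\kappa$--entropy solution is not known
to satisfy the energy and BD inequalities separately.

We address both questions. We allow the bulk viscosity to vanish, we ask only for $\mu\in C^1$ with
$\vr\mu'/\mu$ bounded, we include $\gamma=1$, and we obtain a solution which satisfies all the
$\kappa$--entropy inequalities, $0\le\kappa\le1$. We do need a condition near vacuum, which for power
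laws reads $\alpha\le2\gamma$; see Remark~\ref{R:limits}. For the singular pressure of \cite{BDZ} we
remove the relations imposed there between the exponents of the pressure and of the viscosity.

The proof has two new ingredients. In suitable unknowns, the kinetic parts of the energy and of the
BD entropy are both quadratic with constant coefficients, so the heat flow decreases both. We
therefore solve the Navier--Stokes system classically on short time intervals, and smooth the solution
by the heat flow between two intervals. The entropy itself shows that the total smoothing time is small.
The second ingredient is the estimate
$\|\sqrt\mu\,\one_{\{|u|\le M\}}\nabla u\|_{L^2}\le CM$, valid without bulk viscosity. Linear
growth in $M$ is exactly critical for truncating the velocity in the momentum equation, and an average
over many truncation levels makes the error small.

Several other ideas are borrowed. Truncation in the velocity variable comes from \cite{VY,LV},
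the auxiliary cold pressure from \cite{BD07}, and the approximation by viscosities with $\inf\mu'>0$
from \cite{BVY}. A parabolic regularization of $\sqrt\vr$ compatible with the BD entropy
appears in \cite{LX}, and defining a gradient through truncations goes back to \cite{B6}.

Section~\ref{S:system} contains the statements, Section~\ref{S:constr} the proof for the usual
pressure, and Section~\ref{S:sing} the proof for the singular one.

\section{The barotropic system and its $\kappa$--entropy solutions}\label{S:system}

Let $\Omega=\mathbb T^3$, of measure one, and $\Omega_T=(0,T)\times\Omega$. We consider
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t\vr+\Div(\vr u)=0,\\
&\partial_t(\vr u)+\Div(\vr u\otimes u)+\nabla p(\vr)=\Div\bS,\qquad
\bS=2\mu(\vr)D(u)+\lambda(\vr)\Div u\,I,\\
&\vr|_{t=0}=\vr^0,\qquad \vr u|_{t=0}=\vr^0u^0 .
\end{aligned}\right.
\end{equation}
Here $(\nabla u)_{ij}=\partial_ju_i$, repeated indices are summed, and $D(u)$, $A(u)$ are the symmetric
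and antisymmetric parts of $\nabla u$. We write $B^\circ=B-\frac13(\tr B)I$ and
$\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$. With the bulk viscosity $\zeta=\lambda+\frac23\mu$, the stress is
\begin{equation}\label{S}
\bS=2\mu\, D(u)^\circ+\zeta\Div u\,I .
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{H1}
\mu\in C^1(0,\infty),\qquad \mu>0,\qquad \lambda=2(\vr\mu'-\mu),\qquad 0\le2\mu+3\lambda\le C\mu .
\end{equation}
In terms of $\alpha(\vr)=\vr\mu'/\mu$ we have $\zeta/\mu=2\alpha-\frac43$, and the last condition means
that $\alpha$ is bounded and $\alpha\ge\frac23$. In particular
\begin{equation}\label{growth}
\mu(\vr)\le\mu(1)\vr^{2/3}\ \ (\vr\le1),\qquad \mu(\vr)\ge\mu(1)\vr^{2/3}\ \ (\vr\ge1),
\end{equation}
and we set $\mu(0)=\zeta(0)=0$. We treat two pressure laws.

\medskip
\noindent{\bf 1) The usual pressure:}
\begin{equation}\label{p1}
p(\vr)=a\vr^\gamma,\qquad a>0,\quad\gamma\ge1 .
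\end{equation}
{\bf 2) The singular pressure of \cite{BDZ}:} $p\in C^1(0,\infty)$ and, for some $c_1,c_2,\vr^*>0$,
\begin{equation}\label{p2}
p'(\vr)=c_1\vr^{-\gamma^--1}\ \ (\vr\le\vr^*),\qquad p'(\vr)=c_2\vr^{\gamma-1}\ \ (\vr>\vr^*),
\qquad\gamma^->0,\quad\gamma\ge1 .
\end{equation}

Let $H\ge0$ be given by $H''=p'/\vr$ and $H(1)=H'(1)=0$. It differs from the internal energy
$\vr e(\vr)$ by an affine function. Note that $\vr^\gamma\le C(1+H(\vr))$, and that $H(\vr)/\vr\to\infty$ as
$\vr\to\infty$. We also set
\[
\sigma(\vr)=\int_0^\vr\frac{\mu'(s)}{\sqrt s}\,ds,\qquad\text{so that}\qquad
\nabla\sigma(\vr)=\sqrt\vr\,\nabla\varphi(\vr),\qquad \mu(\vr)\le\sqrt\vr\,\sigma(\vr).
\]
The integral converges because $\mu'(s)\le Cs^{-1/3}$ for $s\le1$.

\subsection{Notion of global $\kappa$--entropy solution}

For $\kappa\in[0,1]$, the $\kappa$--entropy of \cite{BDZ} and its dissipation can be written as
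\begin{align*}
\E_\kappa&=\int_\Omega\Big(\frac{1-\kappa}2|\sqrt\vr u|^2
 +\frac\kappa2|\sqrt\vr u+2\nabla\sigma(\vr)|^2+H(\vr)\Big)dx,\\
\D_\kappa&=\int_{\{\vr>0\}}\Big[(1-\kappa)\big(2\mu|D(u)^\circ|^2+\zeta|\Div u|^2\big)
 +2\kappa\Big(\mu|A(u)|^2+\frac{p'}{\mu'}|\nabla\sigma(\vr)|^2\Big)\Big]dx .
\end{align*}
We denote by $\E_\kappa^0$ the value of $\E_\kappa$ at $(\vr^0,u^0)$.

\begin{df}\label{Def}
A pair of measurable functions $\vr\ge0$, $u$ on $(0,\infty)\times\Omega$, with $u=0$ on $\{\vr=0\}$,
is a global $\kappa$--entropy solution of \eqref{NS} if the following holds for every $T>0$.

\smallskip\noindent
-- One has $\sqrt\vr u\in L^\infty(0,T;L^2)$, $\sigma(\vr)\in L^\infty(0,T;H^1)$,
$H(\vr)\in L^\infty(0,T;L^1)$ and $p(\vr)\in L^1(\Omega_T)$.

\smallskip\noindent
-- There is a measurable matrix field, denoted by $\nabla u$ and equal to zero on $\{\vr=0\}$, such that
$\sqrt\mu\,(\nabla u)^\circ$, $\sqrt\zeta\Div u$ and $\sqrt\mu\,\one_{\{|u|\le M\}}\nabla u$ belong to
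$L^2(\Omega_T)$ for all $M$, and
\begin{equation}\label{chain}
\partial_j\big(\mu(\vr)\beta(u)\big)=\sqrt\vr\,\beta(u)\,\partial_j\sigma(\vr)
 +\mu(\vr)\,(\partial_k\beta)(u)\,\partial_ju_k
 \quad\text{in }\mathcal D'\quad\text{for all }\beta\in C_c^\infty(\R^3).
\end{equation}
-- With $\bS\in L^1(\Omega_T)$ given by \eqref{S}, for all $\psi\in C_c^\infty([0,T)\times\Omega)$ and
$i=1,2,3$,
\begin{align}
&\int_{\Omega_T}\vr\,(\partial_t\psi+u\cdot\nabla\psi)+\int_\Omega\vr^0\psi(0)=0,\label{mass}\\
&\int_{\Omega_T}\vr u_i(\partial_t\psi+u\cdot\nabla\psi)+\int_\Omega\vr^0u^0_i\psi(0)
 =\int_{\Omega_T}\big(\bS-p(\vr)I\big)_{ij}\partial_j\psi.\label{mom}
\end{align}
-- For almost every $t>0$,
\begin{equation}\label{ent}
\E_\kappa(t)+\int_0^t\D_\kappa\le\E_\kappa^0 .
\end{equation}
\end{df}

From now on $\vartheta\in C_c^\infty(\{|\xi|<2\})$ is a fixed function on $\R^3$ with
$0\le\vartheta\le1$ and $\vartheta=1$ for $|\xi|\le1$.

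\begin{rmk}
Identity \eqref{chain} determines $\nabla u$ uniquely. It also implies the formula by which the viscous
terms are defined in \cite{MV,LX,BVY}:
\begin{equation}\label{compat}
\mu(\vr)(\nabla u)^\circ=\big[\nabla(\mu(\vr)u)-\sqrt\vr u\otimes\nabla\sigma(\vr)\big]^\circ .
\end{equation}
Indeed, let $B$ be a trace-free matrix and
$b(\xi)=\frac13\operatorname{curl}_\xi\big(\vartheta(\xi/M)\,B\xi\times\xi\big)$. Then $b(\xi)=B\xi$ for
$|\xi|\le M$, $|b(\xi)|\le C|\xi|$, $|b'|\le C$ and $\tr b'=0$. Taking $\beta=b_j$ in \eqref{chain} and
summing over $j$ gives
\[
\Div(\mu\, b(u))=\sqrt\vr\,b(u)\cdot\nabla\sigma(\vr)+\mu\tr\big(b'(u)(\nabla u)^\circ\big),
\]
and \eqref{compat} follows by dominated convergence as $M\to\infty$. If $\zeta\ge c\mu$, we may take any
$B$ and $b(\xi)=\vartheta(\xi/M)B\xi$, and \eqref{compat} holds for the full matrices. Thus for every power
law, including $\alpha=2/3$, the stress $\bS$ is the usual distribution.
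\end{rmk}

\subsection{Main results}

We assume only that the initial entropies are finite:
\begin{equation}\label{ini}
\vr^0\ge0,\qquad H(\vr^0)\in L^1(\Omega),\qquad\sigma(\vr^0)\in H^1(\Omega),\qquad
\sqrt{\vr^0}\,u^0\in L^2(\Omega).
\end{equation}

\subsubsection{Equations with the usual pressure}

Near vacuum we assume that, for some $c>0$,
\begin{equation}\label{H2}
\mu(\vr)\ge c\vr^{2\gamma}\qquad\text{and}\qquad
\frac{\zeta(\vr)}{\mu(\vr)}+\frac{\mu(\vr)}{\vr}\ge c\qquad\text{for }0<\vr\le1 .
\end{equation}
Both conditions hold if $\mu(\vr)\ge c\vr$ for $\vr\le1$, as is the case in \cite{MV,BDZ}. The second one also
holds under \eqref{bvy}, and whenever $\alpha(\vr)$ has a limit as $\vr\to0$.

\begin{thm}\label{T1}
Assume \eqref{H1}, \eqref{p1}, \eqref{ini} and \eqref{H2}. Then there is a pair $(\vr,u)$ which is a global
$\kappa$--entropy solution of \eqref{NS} for every $\kappa\in[0,1]$. In particular this holds for
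\[
\mu=\vr^\alpha,\qquad\lambda=2(\alpha-1)\vr^\alpha,\qquad\gamma\ge1,\qquad \tfrac23\le\alpha\le2\gamma .
\]
\end{thm}

\begin{rmk}
The case $\kappa=0$ of \eqref{ent} is the energy inequality and the case $\kappa=1$ is the BD entropy
inequality. The exponent $2/3$ is the smallest one for which the system is dissipative. If $0<\alpha<2/3$,
then $\zeta<0$, and $\D_0<0$ for a smooth state with $u(x)=x$ in a ball, $\vr=1$ in a smaller ball and
$\vr$ small enough outside the larger one.
\end{rmk}

\begin{rmk}\label{R:limits}
One would like to assume nothing but the BD relation, $\mu>0$ and $2\mu+3\lambda\ge0$. We do not reach
this statement: we keep the upper bound in \eqref{H1} and the conditions \eqref{H2}. The first condition in
\eqref{H2} says that $p^2\le C\mu$ near vacuum, so that the dissipation controls $p\,|\nabla u|$ there. It is
implied by the boundedness near vacuum of the factor $(\vr p'/\mu')^{1/2}$ which occurs in the renormalized
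formulation of \cite{BVY}. However, the statements of \cite{BVY,AB} carry no such restriction, and
Theorem~\ref{T1} does not recover them for $\alpha>2\gamma$. For $\gamma>1$, the endpoint $\alpha=2/3$ is the
only admissible power law which those statements omit. We use no result of \cite{BVY,AB} in the proofs.
\end{rmk}

\subsubsection{Equations with a singular pressure}

\begin{thm}\label{T2}
Assume \eqref{H1}, \eqref{p2}, \eqref{ini}, and $\mu(\vr)\ge c\vr$ for $\vr\le1$. Then there is a pair $(\vr,u)$
which is a global $\kappa$--entropy solution of \eqref{NS} for every $\kappa\in[0,1]$.
\end{thm}

\begin{rmk}
The hypotheses of \cite[Theorem 1]{BDZ} imply those of Theorem~\ref{T2}. They require in addition that $\mu$
and $2\mu+3\lambda$ grow like $\vr^m$ with $m>3/4$, and that $\gamma^-$ exceed a threshold which tends to
infinity as $m\to3/4$.
\end{rmk}

\subsection{Change of variables and heat flow}\label{SS:heat}

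In this subsection the constitutive laws and all functions are smooth, and $\vr>0$. For a solution of
\eqref{NS} we have $\partial_t\mu+\Div(\mu u)+\frac12\lambda\Div u=0$. Adding twice the gradient of this
identity to the momentum equation, we find as in \cite{BD04} that $v=u+2\nabla\varphi(\vr)$ solves
\[
\vr(\partial_tv+u\cdot\nabla v)+\nabla p=\Div\big(2\mu A(u)\big).
\]
Test this equation with $v$ and the momentum equation with $u$. Since $A(v)=A(u)$, we obtain
\begin{equation}\label{NSent}
\frac{d}{dt}\E_\kappa+\D_\kappa=0\qquad\text{for all }\kappa\in[0,1].
\end{equation}

We now take $\sigma=\sigma(\vr)$ and $z=\sqrt\vr u$ as unknowns. The function $\sigma$ is a bijection of
$(0,\infty)$, so we can write $\sqrt\vr=r(\sigma)$ and $H(\vr)=W(\sigma)$. Then
\[
\E_\kappa=\frac{1-\kappa}2\|z\|_2^2+\frac\kappa2\|z+2\nabla\sigma\|_2^2+\int_\Omega W(\sigma),
\qquad r'(\sigma)=\frac1{2\mu'(\vr)} .
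\]
By the \emph{heat flow} we mean the evolution $\partial_s\sigma=\Delta\sigma$, $\partial_sz=\Delta z$ in an
auxiliary time $s$. It preserves smoothness and the positivity of $\vr$. Since $z+2\nabla\sigma$ also
solves the heat equation,
\begin{equation}\label{heatent}
\frac{d}{ds}\E_\kappa=-(1-\kappa)\|\nabla z\|_2^2-\kappa\|\nabla(z+2\nabla\sigma)\|_2^2
 -\int_\Omega W''(\sigma)|\nabla\sigma|^2 .
\end{equation}
Along this flow the quantity
\[
X=\big(\|\nabla z\|_2^2+\|\nabla(z+2\nabla\sigma)\|_2^2\big)^{1/2}
\]
is nonincreasing and tends to zero. We also note that $\|\nabla\sigma\|_2^2\le2\E_{1/2}$ and
$\|\nabla^2\sigma\|_2\le X$.

\section{Construction of the solution}\label{S:constr}

In this section we prove Theorem~\ref{T1}. We first build a sequence of piecewise smooth solutions, whose
jumps in time are controlled. We then derive bounds independent of the approximation, extract a limit, and
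finally remove the truncation of the velocity in the momentum equation.

\subsection{Existence of approximate solutions}\label{SS:approx}

\noindent{\bf Approximation of the viscosities.}
Let $0\le\chi_n\le1$ be smooth, equal to $1$ on $[1/n,n]$ and supported in $[1/(2n),2n]$. Let
$\tilde\alpha_n$ be smooth, with $\alpha\le\tilde\alpha_n\le\alpha+1/n$ on the latter interval. Put
\[
\alpha_n=\chi_n\tilde\alpha_n+1-\chi_n,\qquad
\mu_n(\vr)=\mu(1)\exp\int_1^\vr\frac{\alpha_n(s)}s\,ds,
\]
and define $\lambda_n,\zeta_n,\sigma_n$ from $\mu_n$ as before. The function $\mu_n$ is smooth, and it is
a multiple of $\vr$ near $0$ and near $\infty$.

Conditions \eqref{H1}, \eqref{growth} and \eqref{H2} hold for $\mu_n$ with constants independent of $n$.
Indeed, $\min(\alpha,1)\le\alpha_n\le C$, so that $\zeta_n/\mu_n\ge\min(\zeta/\mu,2/3)$. On $[1/(2n),1]$ we
have $\log(\mu_n/\mu)\ge-\frac{\log n}n-\log2$. For $\vr\le1/(2n)$ we have $\zeta_n/\mu_n=2/3$ and
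$\mu_n(\vr)=2n\vr\,\mu_n(\frac1{2n})\ge c\vr^{2\gamma}$. Finally, $\mu_n'\to\mu'$ locally uniformly on
$(0,\infty)$. By the uniform bounds near zero, $\mu_n,\zeta_n,\sigma_n$ converge to $\mu,\zeta,\sigma$ locally
uniformly on $[0,\infty)$.

\medskip
\noindent{\bf Approximation of the data.}
There are smooth $\vr_n^0>0$ and $u_n^0$ such that
\begin{equation}\label{data}
\begin{gathered}
\vr_n^0\to\vr^0,\quad H(\vr_n^0)\to H(\vr^0)\quad\text{in }L^1,\\
\nabla\sigma_n(\vr_n^0)\to\nabla\sigma(\vr^0),\quad\sqrt{\vr_n^0}\,u_n^0\to\sqrt{\vr^0}\,u^0\quad\text{in }L^2 .
\end{gathered}
\end{equation}
To see this, truncate $\vr^0$ at the levels $1/j$ and $j$. This does not increase $H(\vr^0)$, it multiplies
$\nabla\sigma(\vr^0)$ by $\one_{\{1/j<\vr^0<j\}}$, and it produces a function of $H^1$, which we mollify.
Since $\sigma_n'\to\sigma'$ uniformly on $[1/j,j]$, a diagonal choice gives the first three limits. For the
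last one, mollify $\sqrt{\vr^0}u^0$ and divide by $\sqrt{\vr_n^0}$. We fix $E\ge1$ such that the
$\kappa$--entropies of $(\vr_n^0,u_n^0)$, computed with $\sigma_n$, are at most $E-1$ for all $n$ and $\kappa$.

\medskip
\noindent{\bf An auxiliary pressure.}
We add to $H$ the function
\[
Q_n(\vr)=\eta\,h(\vr)+\ep\vr^{-4},\qquad h(\vr)=\vr-1-\log\vr\ge0,
\]
and to $p$ the corresponding pressure $q_n=\vr Q_n'-Q_n$, for which $q_n'=\eta\vr^{-1}+20\ep\vr^{-5}$.

\begin{lem}\label{L:q}
For each $n$ one can choose $\eta,\ep>0$ such that $\int_\Omega Q_n(\vr_n^0)\le1/n$, and such that every
positive function $\vr$ on $\Omega_n$, smooth in $x$, with
\[
\sup_t\int_\Omega Q_n(\vr)\le2E,\qquad\int_{\Omega_n}\frac{\mu_n'(\vr)q_n'(\vr)}\vr|\nabla\vr|^2\le2E,
\]
satisfies $\|\nabla q_n(\vr)\|_{L^1(\Omega_n)}\le1/n$.
\end{lem}

\begin{proof}
In this proof $C_n$ is independent of $\eta$ and $\ep$. Let $g=\sqrt\ep\,\vr^{-2}$. Since $\inf\mu_n'>0$, the
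hypotheses give $\|g\|_{L^2(0,n;H^1)}\le C_n$ and, by the Cauchy--Schwarz inequality,
\[
\|\nabla q_n(\vr)\|_{L^1(\Omega_n)}^2\le2E\int_{\Omega_n}\frac{\vr q_n'}{\mu_n'}
\le C_n\Big(\eta+\int_{\Omega_n}g^2\Big).
\]
For $0<\delta<1$ we have $|\{\vr(t)<\delta\}|\le2E/(\eta h(\delta))$. The embedding $H^1\subset L^6$ then yields
\[
\int_{\Omega_n}g^2\le n\ep\delta^{-4}+C_n\big(\eta h(\delta)\big)^{-2/3}.
\]
Choose $\eta$, then $\delta$, then $\ep$ small enough.
\end{proof}

We call $({\rm NS}_n)$ the system \eqref{NS} with viscosities $\mu_n,\lambda_n$ and pressure $p+q_n$, and
we denote its entropies and dissipations by $\E_{\kappa,n}$ and $\D_{\kappa,n}$. The initial values satisfy
$\E^0_{\kappa,n}\le E$ and $\E^0_{\kappa,n}\to\E^0_\kappa$.

\medskip
\noindent{\bf Local existence.}
We use the classical local theory for smooth coefficients \cite{Na,VH} in the following form. For $C^\infty$
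data with positive density, $({\rm NS}_n)$ has a $C^\infty$ solution with positive density on a maximal
interval $[0,T^*)$. If $T^*<\infty$, then $\|1/\vr\|_\infty$ or some Sobolev norm of $(\vr,u)$ is unbounded
on $[0,T^*)$. We need the following lower bound for $T^*$.

\begin{lem}\label{L:life}
For each $n$ and $L\ge1$ there is $\tau_0\in(0,1]$ with the following property. If $0<\tau\le\tau_0$ and the
smooth data satisfy
\begin{equation}\label{good}
L^{-1}\le\vr\le L,\qquad\|\vr\|_{H^2}\le L,\qquad\|\nabla^2u\|_2\le L\tau^{-1/2},
\end{equation}
then $T^*>\tau$.
\end{lem}

\begin{proof}
The momentum equation has the form
\[
\partial_tu+u\cdot\nabla u-\Div\Big(\frac{\mu_n}\vr\nabla u\Big)
-\nabla\Big(\frac{\mu_n+\lambda_n}\vr\Div u\Big)=F .
\]
Here $\mu_n+\lambda_n>0$, and each component of $F$ is a finite sum of terms $\partial_if(\vr)$ and
$\partial_if(\vr)\,\partial_ju_k$ with smooth functions $f$. Let $m\ge2$. As long as
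$(2L)^{-1}\le\vr\le2L$, we differentiate the two equations, integrate by parts once in the viscous terms and in
$F$, and apply the Gagliardo--Nirenberg product estimate to the transport terms. This gives
\begin{align}
\frac d{dt}\|\nabla^mu\|_2^2+c\|\nabla^{m+1}u\|_2^2&\le C\|\nabla u\|_\infty\|\nabla^mu\|_2^2\notag\\
&\quad+C\sum_f\Big(\|\nabla^mf(\vr)\|_2^2
 +\sum_{i=1}^m\big\||\nabla^if(\vr)|\,|\nabla^{m+1-i}u|\big\|_2^2\Big),\label{eu}\\
\frac d{dt}\|\vr\|_{H^m}&\le C\big(\|\nabla u\|_\infty\|\vr\|_{H^m}+\|\nabla^{m+1}u\|_2\big),\label{er}
\end{align}
where $f$ runs over finitely many smooth functions and $c,C$ depend only on $n,L,m$.

Take $m=2$ and put $Y=\|\nabla^2u\|_2$, $Z=\|\nabla^3u\|_2$. Let $K>L$ be chosen below, and consider an
interval $[0,t_1]$, with $t_1\le\tau$ and $t_1<T^*$, on which
\begin{equation}\label{boot}
(2L)^{-1}\le\vr\le2L,\qquad\|\vr\|_{H^2}\le K,\qquad Y^2\le4L^2/\tau .
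\end{equation}
We have $\|\nabla u\|_\infty+\|\nabla^2u\|_3\le C(YZ)^{1/2}$ and
$\|\nabla f(\vr)\|_6+\|\nabla^2f(\vr)\|_2\le C_K$. Hence the right-hand side of \eqref{eu} is at most
\[
CY^{5/2}Z^{1/2}+C_K(1+YZ)\le\tfrac c2Z^2+C_K(1+Y^{10/3}).
\]
For $t\le t_1$, and $\tau$ small depending on $K$, it follows that
\[
Y(t)^2+\frac c2\int_0^tZ^2\le\frac{L^2}\tau+C_K\tau^{-2/3}\le\frac{2L^2}\tau .
\]
Consequently $\int_0^{t_1}Z\le C$ and $\int_0^{t_1}\|\nabla u\|_\infty\le C\tau^{1/4}$, with $C$ independent
of $K$. By \eqref{er}, $\|\vr\|_{H^2}\le K_0$ with $K_0\ge L$ independent of $K$, and we take $K=2K_0$. For small
$\tau$, the mass equation along trajectories gives $2/(3L)\le\vr\le3L/2$. All the inequalities in \eqref{boot}
are therefore strict, and by continuity these bounds hold on $[0,\min(\tau,T^*))$.

Now let $m\ge3$, and suppose that $\|\nabla u\|_{H^{m-1}}$ is square integrable on this interval, which we
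have just shown for $m=3$. Since $m-1>3/2$, the products in \eqref{eu} are bounded in $L^2$ by
$C\|\nabla f(\vr)\|_{H^{m-1}}\|\nabla u\|_{H^{m-1}}$, and $\|\nabla f(\vr)\|_{H^{m-1}}\le C\|\vr\|_{H^m}$.
Thus $Y_m=\|\nabla^mu\|_2^2+\|\vr\|_{H^m}^2$ satisfies
\[
Y_m'+\tfrac c2\|\nabla^{m+1}u\|_2^2\le C\big(1+\|\nabla u\|_{H^{m-1}}^2\big)Y_m .
\]
By Gronwall's lemma and induction, every $Y_m$ is bounded. The energy bounds $\|u\|_2$. Hence $T^*>\tau$.
\end{proof}

\noindent{\bf Global existence.}
For a function which is piecewise smooth in time we write $[f]_j=f(t_j+)-f(t_j-)$. The state at time $0-$ is
by convention $(\vr_n^0,u_n^0)$. The gradient and the Hessian of $\beta$ are denoted by $\beta'$ and $\beta''$.

\begin{prop}\label{P:approx}
For each $n$ there are times $0=t_0<\dots<t_J=n$ and a pair $(\vr_n,u_n)$ which on each interval
$(t_j,t_{j+1})$ is a solution of $({\rm NS}_n)$, smooth and with positive density up to the endpoints, such that
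\begin{gather}
\E_{\kappa,n}(t)+\int_0^t\D_{\kappa,n}\le\E_{\kappa,n}^0+\frac1n\qquad(0<t<n,\ 0\le\kappa\le1),\label{A1}\\
\|\nabla q_n(\vr_n)\|_{L^1(\Omega_n)}\le\frac1n .\label{A2}
\end{gather}
Moreover, if $\beta\in C_c^\infty(\R^3)$ or $\beta\equiv1$, there is $C_\beta$ independent of $n$ such that,
for all $\psi_j\in C^2(\Omega)$,
\begin{equation}\label{A3}
\sum_{j=0}^{J-1}\Big|\int_\Omega[\vr_n\beta(u_n)]_j\,\psi_j\Big|
\le\Big(8E\|\beta''\|_{L^\infty}+\frac{C_\beta}n\Big)\max_j\|\psi_j\|_{C^2}.
\end{equation}
\end{prop}

\begin{proof}
We use the notation of Section~\ref{SS:heat} for $({\rm NS}_n)$. Two parameters $R\ge1$ and $\tau\le1$ will
be chosen, and constants $C_n$ do not depend on them.

The function $r'=1/(2\mu_n')$ is positive, and it is constant near $0$ and near $\infty$. Hence
\begin{equation}\label{r}
C_n^{-1}\le r'\le C_n,\qquad|rr''|\le C_n,\qquad W''\ge-C_n .
\end{equation}
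For the last bound, note that $r$ is affine near $0$ and near $\infty$. The function $r\mapsto(H+Q_n)(r^2)$ is
convex for large $r$, and also for small $r$, where the term $\ep r^{-8}$ dominates.

\smallskip
\emph{Step 1: states from which the flow can be restarted.}
We claim that there is $L=L(n,R)$, independent of $\tau$, such that \eqref{good} holds for every smooth state with
\begin{equation}\label{good2}
\E_{1/2,n}\le2E,\qquad X\le R,\qquad\|\nabla^2z\|_2\le R^2\tau^{-1/2}.
\end{equation}
By \eqref{r}, $\sigma$ is comparable to $\sqrt\vr$. So $\sigma$ is bounded in $H^2\subset C^{1/2}$ in terms of
$n$ and $R$. Let $\Lambda$ bound its H\"older norm, and let $x_0$ be a minimum point of $\sigma$. The term
$\ep\vr^{-4}$ in the entropy gives
\[
\int_\Omega\big(\sigma(x_0)+\Lambda|x-x_0|^{1/2}\big)^{-8}dx\le\int_\Omega\sigma^{-8}\le C_n .
\]
As $|x|^{-4}$ is not locally integrable, $\sigma(x_0)$ is bounded from below in terms of $n$ and $R$. Hence
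$\vr=r(\sigma)^2$ and $1/r(\sigma)$ are bounded in $H^2$. Since $H^2$ is an algebra and $u=z/r(\sigma)$, the claim
follows.

\smallskip
\emph{Step 2: the scheme.}
Given $R$, choose $\tau=n/J\le\tau_0(n,L)$ with $J$ an integer, and let $t_j=j\tau$. Starting from the state at
$t_j-$, we perform three operations:
\begin{itemize}
\item[(a)] run the heat flow until the first time, possibly $s=0$, at which $X\le R$;
\item[(b)] run the heat flow for the further time $\tau/R^2$, which defines the state at $t_j+$;
\item[(c)] solve $({\rm NS}_n)$ on $[t_j,t_{j+1}]$.
\end{itemize}
Since $\|\nabla e^{s\Delta}f\|_2\le s^{-1/2}\|f\|_2$, the last two conditions of \eqref{good2} hold after (b).
By Step~1 and Lemma~\ref{L:life}, (c) is possible provided that $\E_{1/2,n}\le2E$.

Let $\Gamma$ be the current value of $\E_{1/2,n}$, plus $\int\D_{1/2,n}\,dt$ over the Navier--Stokes phases
so far, plus $\frac14\int X^2ds$ over the heat phases so far. Initially $\Gamma\le E$, and $\Gamma$ is constant
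during (c) by \eqref{NSent}. As long as $\Gamma\le2E$, \eqref{heatent} and \eqref{r} show that during the heat flow
\begin{equation}\label{Gam}
\frac{d\Gamma}{ds}\le-\frac14X^2+C_n,\qquad\frac{d\E_{\kappa,n}}{ds}\le C_n\quad(0\le\kappa\le1).
\end{equation}
Take $R^2\ge4nC_n$. Then $\Gamma$ does not increase during (a), where $X\ge R$. The phases (b) have total
length at most $n/R^2$, so together they increase $\Gamma$ by at most $1/4$. Thus $\Gamma$ never reaches $2E$,
and the scheme runs up to time $n$. Let $\ell$ be the total length of the heat phases. We have obtained
\begin{equation}\label{total}
\sum_j\int X^2ds\le8E,\qquad\ell\le\frac{8E+n}{R^2}.
\end{equation}
The bound $\Gamma\le2E$ and Lemma~\ref{L:q} give \eqref{A2}. From \eqref{NSent} and \eqref{Gam} we get
\eqref{A1} with $C_n\ell$ in place of $1/n$.

\smallskip
\emph{Step 3: the jumps.}
We have $\vr\beta(u)=\Phi(r,z)$, where $\Phi(r,z)=r^2\beta(z/r)$. The second derivatives of $\Phi$ are
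\[
\Phi_{zz}=\beta''(u),\qquad\Phi_{rz}=\beta'(u)-\beta''(u)u,\qquad
\Phi_{rr}=2\beta(u)-2u\cdot\beta'(u)+u\cdot\beta''(u)u .
\]
They are bounded by $C_\beta$, and $|\Phi_r|\le C_\beta r$. Along the heat flow,
$\partial_sr-\Delta r=-r''|\nabla\sigma|^2$. The chain rule and \eqref{r} therefore give
\[
\big|(\partial_s-\Delta)\big(\vr\beta(u)\big)\big|
\le\|\beta''\|_{L^\infty}|\nabla z|^2+C_\beta C_n\big(|\nabla\sigma||\nabla z|+|\nabla\sigma|^2\big).
\]
We test with $\psi_j$ during the $j$-th heat phase, move $\Delta$ onto $\psi_j$, and sum over $j$.
Using \eqref{total} and $\|\vr\|_1+\|\nabla\sigma\|_2\le C$, we see that the left-hand side of \eqref{A3} is at most
\[
\Big(8E\|\beta''\|_{L^\infty}+C_\beta C_n(\ell+\ell^{1/2})\Big)\max_j\|\psi_j\|_{C^2}.
\]
It remains to choose $R$ so large that $C_n(\ell+\ell^{1/2})\le1/n$. This choice does not depend on $\beta$.
\end{proof}

\subsection{Estimates uniform with respect to $n$}\label{SS:unif}

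Fix $T$ and let $n\ge T$. Constants may now depend on $T$, but not on $n$. We abbreviate $\mu_n(\vr_n)$ by $\mu_n$,
and likewise for $\zeta_n$, $\sigma_n$, $\mu_n'$ and $q_n$. The stress of $(\vr_n,u_n)$ is denoted by $\bS_n$. Put
\[
\Pi_n=\Big(\frac{p'(\vr_n)}{\mu_n'}\Big)^{1/2}|\nabla\sigma_n|
=\Big(\frac{\mu_n'\,p'(\vr_n)}{\vr_n}\Big)^{1/2}|\nabla\vr_n| .
\]
Since $|(\nabla u)^\circ|^2=|D(u)^\circ|^2+|A(u)|^2$, inequality \eqref{A1} with $\kappa=1/2$ gives
\begin{gather}
\sup_{t<T}\big(\|\sqrt{\vr_n}u_n\|_2+\|\sigma_n\|_{H^1}+\|H(\vr_n)\|_1+\|\mu_n\|_{3/2}\big)\le C,\label{U1}\\
\|\sqrt{\mu_n}(\nabla u_n)^\circ\|_{L^2(\Omega_T)}+\|\sqrt{\zeta_n}\Div u_n\|_{L^2(\Omega_T)}
+\|\Pi_n\|_{L^2(\Omega_T)}\le C.\label{U2}
\end{gather}
For the full $H^1$ norm of $\sigma_n$ we used Poincar\'e's inequality: at each time $\vr_n$, and hence $\sigma_n$,
is bounded by a fixed constant on a set of measure at least $1/2$. The bound on $\mu_n$ follows from
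$\mu_n\le\sqrt{\vr_n}\,\sigma_n$ and $H^1\subset L^6$.

\medskip
\noindent{\bf The divergence of the velocity.}
The next lemma replaces the coercivity of the stress.

\begin{lem}\label{L:div}
There is an absolute constant $C$ such that, for every smooth vector field $u$, every Lipschitz function
$\omega\ge0$ on $\Omega$ and every $M>0$,
\[
\int_{\{|u|\le M\}}\omega^2|\Div u|^2\le C\int_\Omega\omega^2|(\nabla u)^\circ|^2+CM^2\int_\Omega|\nabla\omega|^2 .
\]
\end{lem}

\begin{proof}
Write $\nabla u=\theta I+N$ with $N=(\nabla u)^\circ$. For a Lipschitz vector field $V$, integration by parts
gives $\int\Div u\Div V=\int\partial_ju_i\,\partial_iV_j$, that is,
\begin{equation}\label{null}
2\int_\Omega\theta\Div V=\int_\Omega N_{ij}\,\partial_iV_j .
\end{equation}
Let $g(\xi)=(1+|\xi|^2/M^2)^{-1}$ and $b(\xi)=g(\xi)\xi$. In dimension three,
\[
\tr b'=g+2g^2\ge g,\qquad|b'|\le Cg,\qquad|b|\le M\sqrt g .
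\]
Take $V=\omega^2b(u)$, for which
$\Div V=\omega^2\big(\theta\tr b'(u)+\tr(b'(u)N)\big)+2\omega\nabla\omega\cdot b(u)$. With $g=g(u)$,
identity \eqref{null} yields
\[
\int_\Omega\omega^2g\,\theta^2\le C\int_\Omega\omega\sqrt g\,\big(|\theta|+|N|\big)\big(\omega|N|+M|\nabla\omega|\big).
\]
We conclude by Young's inequality, since $g\le1$ everywhere and $g\ge1/2$ on $\{|u|\le M\}$.
\end{proof}

We apply the lemma with $\omega=\omega_n(\vr_n)$, where
\[
\omega_n(s)=\frac{\mu_n(s)}{\sqrt{\mu_n(s)+\min(s,1)}} .
\]
Clearly $\omega_n^2\le\mu_n$. Conversely $\mu_n\le C(\omega_n^2+\zeta_n)$: for $s\le1$ this follows from the second
condition in \eqref{H2}, and for $s\ge1$ from $\mu_n(s)\ge\mu(1)$. Since $\alpha_n$ is bounded,
$|\omega_n'(s)|\le C\omega_n(s)/s$. Hence
\[
|\omega_n'(s)|\le\frac{C\mu_n(s)}{s^{3/2}}\le C\sigma_n'(s)\quad(s<1),\qquad
|\omega_n'(s)|^2\le\frac{C\mu_n(s)}{s^2}\le\frac{C\mu_n'(s)p'(s)}s\quad(s>1),
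\]
where the last step uses $\gamma\ge1$. Thus $|\nabla\omega_n(\vr_n)|\le C(|\nabla\sigma_n|+\Pi_n)$ is bounded in
$L^2(\Omega_T)$. Lemma~\ref{L:div} and \eqref{U2} give the key estimate
\begin{equation}\label{key}
\big\|\sqrt{\mu_n}\,\one_{\{|u_n|\le M\}}\nabla u_n\big\|_{L^2(\Omega_T)}\le CM\qquad\text{for all }M\ge1 .
\end{equation}

\medskip
\noindent{\bf The pressure.}
By \eqref{growth}, $\mu_n'(s)\ge cs^{-1/3}$ for $s\ge1$. So the function
$g_n=(\vr_n^{(\gamma-1/3)/2}-1)_+$ satisfies $|\nabla g_n|\le C\Pi_n$, and it is bounded in $L^2(0,T;L^6)$.
By H\"older's inequality, $g_n^2H(\vr_n)^{2/3}$ is bounded in $L^1(\Omega_T)$. Since $H(s)/s\to\infty$,
\begin{equation}\label{equi}
\text{the sequence }\vr_n^{\gamma+1/3}\text{ is equi-integrable on }\Omega_T .
\end{equation}
We treat the low-density part of the pressure as a stress and the high-density part as a force:
\begin{equation}\label{split}
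\Sigma_n=\bS_n-\min\big(p(\vr_n),p(1)\big)I,\qquad G_n=\nabla\big(p(\vr_n)-p(1)\big)_+ .
\end{equation}
Then $\Div\Sigma_n-G_n=\Div\bS_n-\nabla p(\vr_n)$. From \eqref{U2}, $\zeta_n\le C\mu_n$ and the first condition in
\eqref{H2}, we get
\begin{equation}\label{F}
|\Sigma_n|+|\bS_n|\le\sqrt{\mu_n}\,F_n\qquad\text{with }\|F_n\|_{L^2(\Omega_T)}\le C .
\end{equation}
We claim that
\begin{equation}\label{tail}
\int_{\Omega_T}\big(|\Sigma_n|+|G_n|\big)\le C,\qquad
\Theta(M):=\sup_n\int_{\Omega_T\cap\{|u_n|\ge M\}}\big(|\Sigma_n|+|G_n|\big)\xrightarrow[M\to\infty]{}0 .
\end{equation}
The subset of $\Omega_T$ where $\vr_n\ge1/M$ and $|u_n|\ge M$ has measure at most $C/M$. By \eqref{growth} and
\eqref{U1}, the integral of $\mu_n$ over $\{|u_n|\ge M\}$ is therefore at most $CM^{-2/3}+CM^{-1/3}$. Together with
\eqref{F}, this settles $\Sigma_n$. For $G_n$ we use the same measure bound, \eqref{equi}, and
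\[
|G_n|=\one_{\{\vr_n>1\}}\Big(\frac{\vr_np'(\vr_n)}{\mu_n'}\Big)^{1/2}\Pi_n
\le C\,\one_{\{\vr_n>1\}}\,\vr_n^{(\gamma+1/3)/2}\,\Pi_n .
\]

\subsection{Passage to the limit $n\to\infty$ and identification of $\nabla u$}\label{SS:limit}

\noindent{\bf Strong convergence.}
Let $\beta\in C_c^\infty(\R^3)$ or $\beta\equiv1$, and put $f_n=\vr_n\beta(u_n)$. On each interval
$(t_j,t_{j+1})$ the solution is smooth, so that
\begin{equation}\label{ren}
\partial_tf_n+\Div(f_nu_n)=\Div\big(\Sigma_n\beta'(u_n)\big)-\Sigma_n:\big(\beta''(u_n)\nabla u_n\big)
-\beta'(u_n)\cdot(G_n+\nabla q_n).
\end{equation}
By \eqref{U1}, \eqref{key}, \eqref{F}, \eqref{tail} and \eqref{A2}, the fluxes and the source terms are bounded in
$L^1(\Omega_T)$. In view of \eqref{A3}, each spatial Fourier coefficient of $f_n$ is bounded in $BV(0,T)$, hence
relatively compact in $L^1(0,T)$.

For $\chi\in C_c^\infty(0,\infty)$, the sequence $\chi(\vr_n)f_n$ is bounded in $L^2(0,T;H^1)$ by \eqref{U1} and
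\eqref{key}. By \eqref{equi} we can choose $\chi$ so that $\sup_n\|(1-\chi(\vr_n))f_n\|_{L^1(\Omega_T)}$ is as small
as we wish. Therefore the spatial Fej\'er means of $f_n$ converge to $f_n$ in $L^1(\Omega_T)$ uniformly in $n$. It
follows that $(f_n)$ is relatively compact in $L^1(\Omega_T)$.

In particular $(\vr_n)$ is relatively compact. So is $(\vr_nu_n)$, because
$\|\vr_nu_n(1-\vartheta(u_n/M))\|_{L^1(\Omega_T)}\le C/M$. After a diagonal extraction, $\vr_n\to\vr$ and
$\vr_nu_n\to m$ almost everywhere and in $L^1(\Omega_T)$ for all $T$. By \eqref{U1} and the Cauchy--Schwarz
inequality, $m=0$ almost everywhere on $\{\vr=0\}$. We set $u=m/\vr$ on $\{\vr>0\}$ and $u=0$ elsewhere. Then
$u_n\to u$ almost everywhere on $\{\vr>0\}$. By \eqref{U1}, \eqref{equi} and Vitali's theorem,
\begin{equation}\label{conv}
\begin{gathered}
p(\vr_n)\to p(\vr),\quad\mu_n\,b(u_n)\to\mu(\vr)b(u)\quad\text{in }L^1(\Omega_T),\\
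\sqrt{\vr_n}\,b(u_n)\to\sqrt\vr\,b(u),\quad\sigma_n\to\sigma(\vr),\quad
\nabla\sigma_n\rightharpoonup\nabla\sigma(\vr)\quad\text{in }L^2(\Omega_T),
\end{gathered}
\end{equation}
for every bounded continuous function $b$. The first item of Definition~\ref{Def} follows.

\medskip
\noindent{\bf The velocity gradient.}
By Egorov's theorem, $\{\vr>0\}$ is, up to a null set, the increasing union of sets $B_l\subset\Omega_l$ on which
$1/l\le\vr\le l$, $|u|\le l$ and $(\vr_n,u_n)\to(\vr,u)$ uniformly. By \eqref{key}, $\nabla u_n$ is bounded in
$L^2(B_l)$ for large $n$. After a further extraction it converges weakly in $L^2(B_l)$ for every $l$. We call the limit
$\nabla u$ and extend it by zero to $\{\vr=0\}$. On $B_l$, the coefficients $\mu_n$, $\zeta_n$ and $p'(\vr_n)/\mu_n'$
converge uniformly. Weak lower semicontinuity on $B_l$, followed by $l\to\infty$, gives
\begin{equation}\label{lsc}
\int_0^t\D_\kappa\le\liminf_{n\to\infty}\int_0^t\D_{\kappa,n}\qquad(t>0,\ 0\le\kappa\le1).
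\end{equation}
In the same way, \eqref{U2} and \eqref{key} give the three $L^2$ bounds on $\nabla u$ required in Definition~\ref{Def}.

Next, for $\beta\in C_c^\infty(\R^3)$,
\begin{equation}\label{weakS}
\bS_n\rightharpoonup\bS,\qquad
\mu_n(\partial_k\beta)(u_n)\,\partial_j(u_n)_k\rightharpoonup\mu(\vr)(\partial_k\beta)(u)\,\partial_ju_k
\qquad\text{weakly in }L^1(\Omega_T).
\end{equation}
Indeed, these limits hold on each $B_l\cap\Omega_T$. By \eqref{F} and \eqref{key}, the $L^1$ norms of both sequences
on $\Omega_T\setminus B_l$ are at most $C(\int_{\Omega_T\setminus B_l}\mu_n)^{1/2}$. This tends to zero as $n\to\infty$
and then $l\to\infty$, because $\mu(0)=0$. Identity \eqref{chain} holds for $(\vr_n,u_n)$ with $\mu_n$ and $\sigma_n$,
and it passes to the limit by \eqref{conv} and \eqref{weakS}.

\subsection{Recovering the equations and the $\kappa$--entropy inequalities}\label{SS:recover}

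Let $\psi\in C_c^\infty([0,T)\times\Omega)$. We test \eqref{ren} with $\psi$ and sum over the time intervals:
\begin{multline}\label{weakren}
\int_{\Omega_T}\vr_n\beta(u_n)(\partial_t\psi+u_n\cdot\nabla\psi)+\int_\Omega\vr_n^0\beta(u_n^0)\psi(0)
+\sum_j\int_\Omega[\vr_n\beta(u_n)]_j\,\psi(t_j)\\
=\int_{\Omega_T}\beta'(u_n)\cdot\big(\Sigma_n\nabla\psi+\psi G_n+\psi\nabla q_n\big)
+\int_{\Omega_T}\psi\,\Sigma_n:\big(\beta''(u_n)\nabla u_n\big).
\end{multline}
For $\beta\equiv1$ the jumps tend to zero by \eqref{A3}, and we obtain \eqref{mass}.

\medskip
\noindent{\bf The momentum equation.}
Fix $i$ and an integer $K\ge1$, and take
\[
\beta(\xi)=\beta_K(\xi)=\frac1K\sum_{k=K}^{2K-1}\xi_i\,\vartheta(2^{-k}\xi).
\]
Then $\beta_K(\xi)=\xi_i$ for $|\xi|\le2^K$, and
\[
|\beta_K(\xi)|\le|\xi|,\qquad|\beta_K'(\xi)|\le C,\qquad
|\beta_K''(\xi)|\le\frac CK\sum_{k=K}^{2K-1}2^{-k}\one_{\{2^k\le|\xi|<2^{k+1}\}} .
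\]
The sets $O_k=\Omega_T\cap\{2^k\le|u_n|<2^{k+1}\}$ are disjoint. By \eqref{F}, by \eqref{key} with $M=2^{k+1}$, and by
the Cauchy--Schwarz inequality in $k$, the last integral in \eqref{weakren} is bounded by
\[
\frac CK\sum_{k=K}^{2K-1}2^{-k}\|F_n\|_{L^2(O_k)}\|\sqrt{\mu_n}\nabla u_n\|_{L^2(O_k)}
\le\frac CK\sum_{k=K}^{2K-1}\|F_n\|_{L^2(O_k)}\le\frac C{\sqrt K}.
\]
By \eqref{tail} and \eqref{A2}, the other integral on the right of \eqref{weakren} differs by at most
$C\Theta(2^K)+C/n$ from
\[
\int_{\Omega_T}\big(\Sigma_n\nabla\psi+\psi G_n\big)_i=\int_{\Omega_T}\big(\bS_n-p(\vr_n)I\big)_{ij}\partial_j\psi .
\]
By \eqref{A3}, the jumps contribute at most $C2^{-K}+C_K/n$.

We let $n\to\infty$ with $K$ fixed. The functions $\beta_K(\xi)$ and $\beta_K(\xi)\xi$ are bounded and continuous,
so \eqref{conv} applies to the first term. By \eqref{data}, $\vr_n^0\beta_K(u_n^0)\to\vr^0\beta_K(u^0)$ in $L^1$.
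Using also \eqref{weakS}, we find
\begin{multline*}
\Big|\int_{\Omega_T}\vr\beta_K(u)(\partial_t\psi+u\cdot\nabla\psi)+\int_\Omega\vr^0\beta_K(u^0)\psi(0)
-\int_{\Omega_T}\big(\bS-p(\vr)I\big)_{ij}\partial_j\psi\Big|\\
\le C\big(K^{-1/2}+\Theta(2^K)+2^{-K}\big).
\end{multline*}
Since $\vr(|u|+|u|^2)$ and $\vr^0|u^0|$ are integrable, dominated convergence as $K\to\infty$ gives \eqref{mom}.

\medskip
\noindent{\bf The entropy inequalities.}
For almost every $t$, we have $\vr_n(t)\to\vr(t)$ almost everywhere in $\Omega$, and $u_n(t)\to u(t)$ almost everywhere
on $\{\vr(t)>0\}$. For such $t$, \eqref{U1} implies that $\nabla\sigma_n(t)\rightharpoonup\nabla\sigma(\vr(t))$ in
$L^2(\Omega)$, and that $\sqrt{\vr_n}u_n(t)\rightharpoonup\sqrt\vr u(t)$ in $L^2(\{\vr(t)>0\})$. Both $\sqrt\vr u$ and
$\nabla\sigma(\vr)$ vanish almost everywhere on $\{\vr(t)=0\}$. Weak lower semicontinuity, Fatou's lemma for $H$, and
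$Q_n\ge0$ give $\E_\kappa(t)\le\liminf\E_{\kappa,n}(t)$. Together with \eqref{lsc}, \eqref{A1} and
$\E_{\kappa,n}^0\to\E_\kappa^0$, this proves \eqref{ent} for all $\kappa\in[0,1]$. The proof of Theorem~\ref{T1} is
complete. \qed

\section{Navier--Stokes equations with singular pressure}\label{S:sing}

We now prove Theorem~\ref{T2}. Condition \eqref{H2} holds, and the approximate viscosities of
Section~\ref{SS:approx} satisfy $\mu_n(s)\ge cs$, hence $\mu_n'(s)\ge c$, for $s\le1$ and uniformly in $n$.

For $n\ge2$ we replace $p$ by a smooth law $p_n$ with $p_n(1)=p(1)$, $|p_n'-p'|\le p'/n$, and $p_n'=p'$ outside
$(\vr^*/2,2\vr^*)$. Then $p_n-p\to0$ uniformly, and the corresponding potential satisfies $|H_n-H|\le H/n$. Near zero,
$H_n$ is a positive multiple of $\vr^{-\gamma^-}$ plus an affine function, so \eqref{r} remains true. Hence
Proposition~\ref{P:approx} holds with the same proof. The proofs of \eqref{U1}, \eqref{U2}, \eqref{key} and
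\eqref{equi} use only that $p_n'>0$ and that $p_n'(s)$ is comparable to $s^{\gamma-1}$ for $s\ge1$. These estimates
therefore hold too, with $\Pi_n$ defined from $p_n$.

The one change concerns the splitting \eqref{split}, which we replace by
\[
\Sigma_n=\bS_n,\qquad G_n=\nabla p_n(\vr_n).
\]
Estimate \eqref{F} and the part of \eqref{tail} concerning $\Sigma_n$ are as before. To treat $G_n$, let
$w_n=(\vr_n^{-\gamma^-/2}-1)_+$. We have $w_n^2\le C(1+H(\vr_n))$. Since $\mu_n'\ge c$ on $\{\vr_n\le1\}$, we also have
$|\nabla w_n|\le C\Pi_n$. Hence $w_n$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\subset L^{10/3}(\Omega_T)$, and
$\vr_n^{-\gamma^-}$ is bounded in $L^{5/3}(\Omega_T)$. Together with \eqref{equi}, this shows that
\[
|p_n(\vr_n)|+\frac{\vr_n\,p_n'(\vr_n)}{\mu_n'}\le C\big(\vr_n^{-\gamma^-}+\vr_n^{\gamma+1/3}\big)
\]
is equi-integrable on $\Omega_T$. Distinguishing the cases $\vr_n<1/M$ and $\vr_n\ge1/M$, we also find
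\[
\big|\Omega_T\cap\{|u_n|\ge M\}\big|\le CM^{-\gamma^-}+CM^{-1}.
\]
As $|G_n|=(\vr_np_n'(\vr_n)/\mu_n')^{1/2}\,\Pi_n$, the Cauchy--Schwarz inequality gives \eqref{tail}.

The compactness argument of Section~\ref{SS:limit} now applies. By Fatou's lemma the limit density is positive almost
everywhere, and by Vitali's theorem $p_n(\vr_n)\to p(\vr)$ in $L^1(\Omega_T)$. The remainder of
Sections~\ref{SS:limit} and~\ref{SS:recover} is unchanged, with $p_n(\vr_n)$ and $p_n'(\vr_n)$ in place of $p(\vr_n)$
and $p'(\vr_n)$. This proves Theorem~\ref{T2}. \qed

\begin{thebibliography}{99}\small

\bibitem{AB} T.~Alazard, D.~Bresch. Functional inequalities and strong Lyapunov functionals for free surface flows in
fluid dynamics. arXiv:2004.03440.

\bibitem{B6} Ph.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre, J.L.~V\'azquez. An $L^1$-theory of
existence and uniqueness of solutions of nonlinear elliptic equations. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 22
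(1995), 241--273.

\bibitem{BD04} D.~Bresch, B.~Desjardins. Quelques mod\`eles diffusifs capillaires de type Korteweg.
\emph{C. R. M\'ecanique} 332 (2004), 881--886.

\bibitem{BD07} D.~Bresch, B.~Desjardins. On the existence of global weak solutions to the Navier--Stokes equations for
viscous compressible and heat conducting fluids. \emph{J. Math. Pures Appl.} 87 (2007), 57--90.

\bibitem{BDZ} D.~Bresch, B.~Desjardins, E.~Zatorska. Two-velocity hydrodynamics in fluid mechanics: Part II. Existence of
global $\kappa$-entropy solutions to compressible Navier--Stokes systems with degenerate viscosities. arXiv:1411.5488.

\bibitem{BVY} D.~Bresch, A.~Vasseur, C.~Yu. Global existence of entropy-weak solutions to the compressible
Navier--Stokes equations with non-linear density dependent viscosities. \emph{J. Eur. Math. Soc.} 24 (2022), 1791--1837;
arXiv:1905.02701.

\bibitem{CCH} R.~Carles, K.~Carrapatoso, M.~Hillairet. Global weak solutions for quantum isothermal fluids.
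\emph{Ann. Inst. Fourier} 72 (2022).

\bibitem{CC} S.~Chapman, T.G.~Cowling. \emph{The Mathematical Theory of Non-Uniform Gases}, 3rd ed. Cambridge University
Press, 1970.

\bibitem{CZZ} G.-Q.~Chen, J.~Zhang, S.~Zhu. Global regular solutions of the compressible Navier--Stokes equations with
nonlinear density-dependent viscosities and large initial data of spherical symmetry. arXiv:2605.17121.

\bibitem{HMZ} X.~Huang, W.~Meng, X.~Zhang. On global classical and weak solutions with arbitrary large initial data to the
multi-dimensional viscous Saint-Venant system and compressible Navier--Stokes equations subject to the BD entropy
condition under spherical symmetry. arXiv:2512.15029.

\bibitem{JP} A.~J\"ungel, F.~Philipp. Global existence analysis for a class of compressible Navier--Stokes--Korteweg
equations. arXiv:2608.14044.

\bibitem{LV} I.~Lacroix-Violet, A.~Vasseur. Global weak solutions to the compressible quantum Navier--Stokes equation and
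its semi-classical limit. \emph{J. Math. Pures Appl.} 114 (2018), 191--210.

\bibitem{LX} J.~Li, Z.~Xin. Global existence of weak solutions to the barotropic compressible Navier--Stokes flows with
degenerate viscosities. arXiv:1504.06826.

\bibitem{MV} A.~Mellet, A.~Vasseur. On the barotropic compressible Navier--Stokes equations.
\emph{Comm. Partial Differential Equations} 32 (2007), 431--452.

\bibitem{Na} J.~Nash. Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral.
\emph{Bull. Soc. Math. France} 90 (1962), 487--497.

\bibitem{VY} A.~Vasseur, C.~Yu. Existence of global weak solutions for 3D degenerate compressible Navier--Stokes
equations. \emph{Invent. Math.} 206 (2016), 935--974.

\bibitem{VH} A.I.~Vol'pert, S.I.~Hudjaev. On the Cauchy problem for composite systems of nonlinear differential
equations. \emph{Math. USSR-Sb.} 16 (1972), 517--544.

\end{thebibliography}
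\end{document}
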